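\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\upN}{N}
\DeclareMathOperator{\upL}{L}
\DeclareMathOperator{\upR}{R}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the sandwich theorem]{A short proof of the sandwich theorem\\ for Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Huh, Kummer and Lorscheid proved in \cite{BHKL2} that, for every M-convex set $J$ and all small $q>0$, the Lorentzian polynomials with support $J$ lie between two normalized thin Schubert cells over triangular hyperfields:
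\[
\upN\Gr^{\rm w}_J(\T_q)\subseteq\PP\upL_J\subseteq\upN\Gr^{\rm w}_J(\T_2).
\]
They reduce the lower containment, in several stages, to a Euclidean embedding theorem of Deza and Maehara.

In this paper, we prove both containments directly, with an explicit $q$ and for every positive power of the normalization operator. The lower containment follows from a greedy pairing of the positive and negative coordinates of a vector, and the upper one from a single use of the reverse Cauchy--Schwarz inequality.

The same pairing also gives the largest $q$ for which every metric space on $m\ge4$ points has $q$-negative type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The supports of the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH} are exactly the M-convex sets. Given such a set $J$, let $\upL_J$ be the space of Lorentzian polynomials with support $J$, and let $\upR^{\rm w}_J(\T_q)$ be the space of weak representations of $J$ over the triangular hyperfield $\T_q$. Baker, Huh, Kummer and Lorscheid showed in \cite{BHKL1} that the projectivizations $\PP\upL_J$ and $\Gr^{\rm w}_J(\T_q)$ are homeomorphic for $0<q<\infty$. The main theorem of their sequel \cite{BHKL2} compares the two spaces by inclusion.

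As in \cite{BHKL2}, we identify a representation $\rho$ with the polynomial $f_\rho$, and we use the normalization operators $\upN_t$, where
\[
f_\rho:=\sum_{\alpha\in J}\rho(\alpha)\frac{x^\alpha}{\alpha!},
\qquad
\upN_t(x^\alpha):=\frac{x^\alpha}{(\alpha!)^t},
\qquad
\upN:=\upN_1.
\]
Our aim is a short proof of the following result, which is \cite[Theorems 1.1 and 5.1]{BHKL2} with an explicit constant.

\begin{theorem}[Sandwich theorem]\label{thm:main}
Let $J\subseteq\Delta_n^d$ be M-convex, where $d\ge2$, and let $t>0$. Then
\[
\upN_t\upR^{\rm w}_J(\T_q)\subseteq\upL_J\subseteq\upN_t\upR^{\rm w}_J(\T_p)
\]
whenever
\[
0\le q\le\log_2\Bigl(1+\frac{1-(1-1/d)^t}{n}\Bigr)
\qquad\text{and}\qquad
2\max\{1,t\}\le p\le\infty.
\]
In particular, for $q=\log_2\bigl(1+\frac1{nd}\bigr)$,
\[
\upN\Gr^{\rm w}_J(\T_q)\subseteq\PP\upL_J\subseteq\upN\Gr^{\rm w}_J(\T_2).
\]
\end{theorem}

The difficulty lies in the lower containment. In \cite{BHKL2}, each quadratic derivative is first simplified by means of the structure theory of \cite{BHKL1}. It is then lifted, by a weighted-copy construction, to a uniform matroid on a larger ground set. The lift defines a finite metric space, a small power of this metric is embedded in Euclidean space, and the signature is read off from a Cayley--Menger matrix. The embedding theorem is quoted from \cite{Faver} and is essentially due to Deza and Maehara \cite{DM}; see also Weston \cite{Weston}. We know of no other proof in the literature.

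We replace this whole chain by one estimate on the Hessian itself. Given a vector $x$ with coordinate sum zero, we cancel the closest pair of coordinates of opposite signs as far as possible, and repeat. This writes $x$ as a positive combination of vectors $e_a-e_b$. Because the pairs were chosen greedily, the Hessian pairing of two of these vectors is at most $2(2^q-1)$ times the length of the \emph{shorter} pair. For small $q$ the negative diagonal terms therefore dominate, however much the lengths differ. The argument allows vanishing entries and nonzero diagonal entries, so neither simplification nor lifting is needed.

For the upper containment, one pair of test vectors replaces the computations with principal minors in \cite{BHKL2}. The only outside result used in the proof of Theorem~\ref{thm:main} is the standard description of Lorentzian polynomials by their Hessians (Theorem~\ref{thm:BH}), which is often taken as the definition.

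\medskip

Summing the same estimates more carefully gives better constants. A finite metric space has \emph{$q$-negative type} if $\sum_{i,j}\operatorname{dist}(i,j)^qx_ix_j\le0$ whenever $\sum_ix_i=0$. By a theorem of Schoenberg \cite{Schoenberg}, this means that $\operatorname{dist}^{q/2}$ is Euclidean. For $m\ge4$, put
\[
m_-:=\lfloor m/2\rfloor,\qquad m_+:=\lceil m/2\rceil,\qquad
\mu(m):=\log_2\frac{2m_-m_+}{2m_-m_+-m}.
\]

\begin{theorem}[Sharper constants]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Let $m\ge4$ and $q>0$. All $m$-point metric spaces have $q$-negative type if and only if $q\le\mu(m)$.
\item If $M$ is a matroid on $n\ge5$ elements, then $\upR^{\rm w}_M(\T_q)\subseteq\upL_M$ for $q\le\mu(n-1)$.
\item If $J\subseteq\Delta_n^d$ is M-convex and $n,d\ge2$, then $\upN\upR^{\rm w}_J(\T_q)\subseteq\upL_J$ for $q\le\log_2\bigl(1+\frac{2}{2n+d-4}\bigr)$.
\end{enumerate}
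\end{theorem}

The best exponent in (1) was found by Blumenthal \cite{Blumenthal} for $m=4$, and by Deza and Maehara \cite{DM} for $m=6$ and for metrics whose nonzero distances are $1$ and $2$. The general case is the subject of a conjecture in \cite[Section 5]{DM} and is listed as open in \cite[Section 3]{Faver}; we are not aware of an earlier solution. Part (2) asymptotically doubles the lower bound of \cite{BHKL2} for the threshold $q(n)$ of the uniform matroid $U_{2,n}$. It reaches about half of the value conjectured there, which has been confirmed for $4\le n\le7$ \cite{BHKL2,Ercan}. We do not settle that conjecture.

\medskip

Several ingredients come from earlier work. The formula for the Hessians in Lemma~\ref{lem:dictionary}(2) is from \cite{BHKL2}, as is the idea of rescaling one row to produce triangle inequalities. The matrix inequalities \eqref{eq:ptolemy}, with repeated indices allowed, appear in \cite{HHSW}. Inequality \eqref{eq:isosceles} is the known ``small rough angle'' property of powers of a metric (see \cite{DT}), and to our knowledge the use of such nearly isosceles triangles in this problem goes back to \cite{DM}. The pairing is the classical least-cost rule for the transportation problem. That one-sided bounds on cross terms suffice when the coefficients are positive is also used by Ercan \cite{Ercan}, for vectors with one or two positive coordinates. What is new here is that the least-cost rule supplies such bounds for every vector with coordinate sum zero.

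\medskip

Section~\ref{sec:background} fixes notation and restates the problem in terms of matrices. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the matrix forms of the upper and lower containments, and Section~\ref{sec:general} combines them to give Theorem~\ref{thm:main}. Section~\ref{sec:sharp}, which is not needed for the sandwich theorem, proves Theorem~\ref{thm:sharp}.

\subsection*{Statement on AI usage}
This paper was written by Claude, an AI model. Its proofs have not been checked in a proof assistant.

\section{Background and conventions}\label{sec:background}

\subsection{Lorentzian matrices}

Throughout, \emph{all matrices are real and symmetric, with nonnegative entries}. Such a matrix $H$ is \emph{Lorentzian} if it has at most one positive eigenvalue, that is, if its quadratic form is positive definite on no two-dimensional subspace. Thus $H$ is Lorentzian as soon as its form is nonpositive on some hyperplane. A Lorentzian matrix satisfies the reverse Cauchy--Schwarz inequality
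\begin{equation}\label{eq:reverse}
(u^\top Hu)(v^\top Hv)\le(u^\top Hv)^2\qquad\text{for all }u,v\in\R_{\ge0}^n,
\end{equation}
since otherwise the Gram matrix of $u$ and $v$ would be positive definite.

A \emph{rescaling} of $A$ is a matrix $DAD$, where $D$ is diagonal with positive diagonal entries. Rescaling does not change the number of positive eigenvalues. For $\theta\in[0,1]^n$, we write $A[\theta]$ for the matrix obtained from $A$ by multiplying each diagonal entry $A_{ii}$ by $\theta_i$. This operation commutes with rescaling.

\subsection{Lorentzian polynomials and M-convex sets}

Let $d\ge2$, let $\Delta_n^d$ be the set of $\alpha\in\N^n$ with coordinate sum $d$, and put $\alpha!:=\prod_i\alpha_i!$. A nonempty set $J\subseteq\Delta_n^d$ is \emph{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i<\beta_i$, some $j$ with $\alpha_j>\beta_j$ has both $\alpha+e_i-e_j$ and $\beta-e_i+e_j$ in $J$. This property enters only through the following characterization.

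\begin{theorem}[{\cite[Theorem 2.25]{BH}}]\label{thm:BH}
A nonzero homogeneous polynomial $f$ of degree $d$ with nonnegative coefficients is Lorentzian if and only if its support is M-convex and the Hessian of $\partial^\gamma f$ is a Lorentzian matrix for every $\gamma\in\Delta_n^{d-2}$.
\end{theorem}

\subsection{Weak representations}

\begin{definition}
Let $0<q<\infty$. A matrix $A$ is \emph{$q$-Ptolemaic} if
\begin{equation}\label{eq:ptolemy}
(A_{ij}A_{k\ell})^{1/q}\le(A_{ik}A_{j\ell})^{1/q}+(A_{i\ell}A_{jk})^{1/q}
\end{equation}
for all indices $i,j,k,\ell$, not necessarily distinct.
\end{definition}

Inequality \eqref{eq:ptolemy} is invariant under rescaling and becomes weaker as $q$ grows. It holds trivially if $\{i,j\}$ meets $\{k,\ell\}$, because its left side is then one of the terms on the right.

Let $J\subseteq\Delta_n^d$ be M-convex, with coordinatewise minimum $\delta_J^-$ and maximum $\delta_J^+$, and let $\rho\colon\Delta_n^d\to\R_{\ge0}$ have support $J$. For $\gamma\in\Delta_n^{d-2}$, define the matrix $A^\gamma$ by
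\[
A^\gamma_{ij}:=\rho(\gamma+e_i+e_j).
\]
Three elements of $\T_q$ sum to zero when their $1/q$-th powers satisfy the triangle inequalities. The three-term Pl\"ucker relations of \cite[Section 2.4]{BHKL2} thus take the following form.

\begin{definition}
The function $\rho$ is a \emph{weak $\T_q$-representation} of $J$, written $\rho\in\upR^{\rm w}_J(\T_q)$, if $A^\gamma$ satisfies \eqref{eq:ptolemy} for all $\gamma,i,j,k,\ell$ such that
\begin{equation}\label{eq:range}
\delta_J^-\le\gamma\qquad\text{and}\qquad\gamma+e_i+e_j+e_k+e_\ell\le\delta_J^+.
\end{equation}
\end{definition}

A relation holds over $\T_0$ if it holds for all $q\in(0,\infty)$, and over $\T_\infty$ if it holds for some such $q$. Hence the sets $\upR^{\rm w}_J(\T_q)$ increase with $q\in[0,\infty]$. Their quotients by positive scalars are the thin Schubert cells $\Gr^{\rm w}_J(\T_q)$.

\begin{lemma}[Matrix reformulation]\label{lem:dictionary}
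Let $J$ and $\rho$ be as above, let $0<q<\infty$ and $t>0$, and put $\theta^\gamma_i:=\bigl(\frac{\gamma_i+1}{\gamma_i+2}\bigr)^t$. Then:
\begin{enumerate}
\item $\rho\in\upR^{\rm w}_J(\T_q)$ if and only if every $A^\gamma$ is $q$-Ptolemaic.
\item $\upN_tf_\rho\in\upL_J$ if and only if every $A^\gamma[\theta^\gamma]$ is Lorentzian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that \eqref{eq:ptolemy} fails for $A^\gamma$. Then $\{i,j\}$ and $\{k,\ell\}$ are disjoint, and both $\gamma+e_i+e_j$ and $\gamma+e_k+e_\ell$ lie in $J$. The coordinatewise minimum and maximum of these two points are $\gamma$ and $\gamma+e_i+e_j+e_k+e_\ell$, so \eqref{eq:range} holds. The restriction \eqref{eq:range} can therefore be dropped from the definition.

(2) The Hessian of $\partial^\gamma\upN_tf_\rho$ has entries $A^\gamma_{ij}/((\gamma+e_i+e_j)!)^t$. The factorial equals $\gamma!\,(\gamma_i+1)(\gamma_j+1)$ if $i\ne j$, and $\gamma!\,(\gamma_i+1)(\gamma_i+2)$ if $i=j$. So the Hessian is the rescaling of $A^\gamma[\theta^\gamma]$ by $D_{ii}=(\gamma!)^{-t/2}(\gamma_i+1)^{-t}$, and Theorem~\ref{thm:BH} applies.
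\end{proof}

\section{The upper containment}\label{sec:upper}

In this section we obtain all the inequalities \eqref{eq:ptolemy} from \eqref{eq:reverse}.

\begin{proposition}\label{prop:upper}
Let $2\le p<\infty$, and suppose that $\theta_i\ge2^{-p/2}$ for all $i$. If $H=A[\theta]$ is Lorentzian, then $A$ is $p$-Ptolemaic.
\end{proposition}

\begin{proof}
We may assume that $\{i,j\}$ and $\{k,\ell\}$ are disjoint. For $y,z>0$, put $u:=ye_i+y^{-1}e_j$ and $v:=ze_k+z^{-1}e_\ell$. Then
\[
u^\top Hv=\Bigl(yz\,A_{ik}+\frac1{yz}\,A_{j\ell}\Bigr)+\Bigl(\frac yz\,A_{i\ell}+\frac zy\,A_{jk}\Bigr).
\]
Let $\kappa:=1$ if the four indices are distinct, and $\kappa:=2^{1-p/2}\le1$ otherwise. Then $u^\top Hu\ge2\kappa A_{ij}$: if $i\ne j$, discard the diagonal terms, and if $i=j$, use $(y+y^{-1})^2\theta_i\ge4\cdot2^{-p/2}=2\kappa$. Likewise $v^\top Hv\ge2\kappa A_{k\ell}$. Now apply \eqref{eq:reverse} and take the infimum over $yz$ and $y/z$, which can be chosen independently. We get
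\[
\kappa\sqrt{A_{ij}A_{k\ell}}\le\sqrt{A_{ik}A_{j\ell}}+\sqrt{A_{i\ell}A_{jk}}.
\]
For distinct indices this is \eqref{eq:ptolemy} with $q=2$, which implies it with $q=p$. Otherwise the two products on the right have a common value $P$, and the inequality reads $A_{ij}A_{k\ell}\le2^pP$. This is \eqref{eq:ptolemy} with $q=p$.
\end{proof}

\section{The rank-\texorpdfstring{$2$}{2} case of the lower containment}\label{sec:lower}

In this section we fix $0<q\le1$ and put $\eps:=2^q-1$. We prove the following counterpart of Proposition~\ref{prop:upper}.

\begin{theorem}[Rank-$2$ case]\label{thm:lower}
Let $A$ be a $q$-Ptolemaic matrix with at most $m$ nonzero entries in each row. If $\theta_i\le1-(m-1)\eps$ for all $i$, then $A[\theta]$ is Lorentzian.
\end{theorem}

\subsection{Diagonal normalization}

Call a matrix $B$ \emph{$q$-triangular} if
\[
B_{ij}^{1/q}\le B_{ik}^{1/q}+B_{jk}^{1/q}
\]
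for all $i,j,k$, not necessarily distinct. The diagonal of $B$ need not vanish.

\begin{lemma}\label{lem:normalize}
Let $A$ be $q$-Ptolemaic, and let $X$ be the support of a nonzero row of $A$. Then $A$ has a rescaling $B$ whose principal submatrix on $X$ is $q$-triangular, and which satisfies, for every $\theta$,
\[
x^\top B[\theta]\,x=\sum_{i,j\in X}B[\theta]_{ij}\,x_ix_j
\qquad\text{whenever }\sum_{i\in X}x_i=0.
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the index of the row, and let $\chi$ be the indicator vector of $X$. Put $B:=DAD$, where $D_{ii}=1/A_{i\ell}$ for $i\in X$ and $D_{ii}=1$ otherwise. Row $\ell$ of $B$ is $D_{\ell\ell}\,\chi$, so \eqref{eq:ptolemy} gives
\[
B_{ij}^{1/q}\le\chi_jB_{ik}^{1/q}+\chi_iB_{jk}^{1/q}
\qquad\text{for all $i,j$ and all }k\in X.
\]
For $i,j\in X$ this is the triangle inequality. For $i,j\notin X$ it says that $B_{ij}=0$. For $i\in X$ and $j\notin X$ it says that $B_{ij}\le B_{kj}$. As $i,k\in X$ are arbitrary, column $j$ is constant on $X$, and $\sum_{i\in X}B_{ij}x_i=0$. So the indices outside $X$ contribute nothing to the form.
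\end{proof}

\subsection{Greedy pairing}

For $0\le b\le a$, the vector $(a,b)=(a-b,0)+(b,b)$ has $\ell^{1/q}$-norm at most $(a-b)+2^qb=a+\eps b$. Hence, in a $q$-triangular matrix,
\begin{equation}\label{eq:isosceles}
B_{ik}\le B_{jk}\quad\Longrightarrow\quad B_{ij}-B_{jk}\le\eps B_{ik}.
\end{equation}

\begin{lemma}[Greedy pairing]\label{lem:greedy}
Let $B$ be a $q$-triangular $m\times m$ matrix. Every $x\in\R^m$ with $\sum_ix_i=0$ is a sum of at most $m-1$ terms,
\[
x=\sum_rw_rv_r,\qquad w_r>0,\qquad v_r=e_{a_r}-e_{b_r},\qquad x_{a_r}>0>x_{b_r},
\]
such that the lengths $\lambda_r:=B_{a_rb_r}$ are nondecreasing and
\begin{equation}\label{eq:greedy}
B_{a_ra_s}-B_{b_ra_s}\le\eps\lambda_r,
\qquad
B_{b_rb_s}-B_{a_rb_s}\le\eps\lambda_r
\qquad\text{for }r\le s.
\end{equation}
\end{lemma}

\begin{proof}
If $x\ne0$, choose $a,b$ with $x_a>0>x_b$ and $B_{ab}$ as small as possible. Subtract $\min\{x_a,-x_b\}\,(e_a-e_b)$ from $x$, and repeat. Coordinates move toward zero and never cross it. Each step makes a coordinate vanish and the last step makes two vanish, so there are at most $m-1$ steps.

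If $r\le s$, the pairs $(a_s,b_s)$, $(a_s,b_r)$ and $(a_r,b_s)$ were all available at step $r$. Hence $\lambda_s$, $B_{a_sb_r}$ and $B_{a_rb_s}$ are all at least $\lambda_r$. Now apply \eqref{eq:isosceles} with $(i,j,k)=(a_r,a_s,b_r)$ and with $(i,j,k)=(b_r,b_s,a_r)$.
\end{proof}

\subsection{Proof of the rank-\texorpdfstring{$2$}{2} theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $A\ne0$, and it suffices to find a hyperplane on which a rescaling of $A[\theta]$ is nonpositive. By Lemma~\ref{lem:normalize}, we need only show that $x^\top Hx\le0$ when $\sum_ix_i=0$ and $H=B[\theta]$, with $B$ a $q$-triangular matrix of size at most $m$.

Write $x=\sum_rw_rv_r$ as in Lemma~\ref{lem:greedy}. We have $H\le B$ entrywise, with equality off the diagonal, and no $a_r$ equals any $b_s$. Adding the two inequalities \eqref{eq:greedy} therefore gives
\[
v_r^\top Hv_s\le2\eps\lambda_r\le2\eps\sqrt{\lambda_r\lambda_s}\qquad\text{for }r<s.
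\]
For $r=s$, \eqref{eq:greedy} says that $B_{a_ra_r}$ and $B_{b_rb_r}$ are at most $(1+\eps)\lambda_r$. Since $\theta_i(1+\eps)\le\theta_i+\eps\le1+\eps-(m-1)\eps$, it follows that
\[
v_r^\top Hv_r=H_{a_ra_r}+H_{b_rb_r}-2\lambda_r\le2\eps\lambda_r-2(m-1)\eps\lambda_r.
\]
Multiply these bounds by the positive numbers $w_rw_s$ and sum over all $r$ and $s$. With $z_r:=w_r\sqrt{\lambda_r}$, we obtain
\[
x^\top Hx\le2\eps\biggl(\Bigl(\sum_rz_r\Bigr)^2-(m-1)\sum_rz_r^2\biggr)\le0
\]
by the Cauchy--Schwarz inequality, as there are at most $m-1$ terms.
\end{proof}

\section{The general sandwich theorem}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotonicity, we may take $p=2\max\{1,t\}$ and $q$ equal to its stated upper bound, which lies in $(0,1)$. For $\gamma\in\Delta_n^{d-2}$ we have $0\le\gamma_i\le d-2$, so
\[
2^{-p/2}\le2^{-t}\le\theta_i^\gamma\le(1-1/d)^t=1-n(2^q-1).
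\]
Theorem~\ref{thm:lower} with $m=n$ and Proposition~\ref{prop:upper} now give, for every $\rho\colon\Delta_n^d\to\R_{\ge0}$ with support $J$ and every $\gamma$,
\[
A^\gamma\text{ is $q$-Ptolemaic}
\ \Longrightarrow\
A^\gamma[\theta^\gamma]\text{ is Lorentzian}
\ \Longrightarrow\
A^\gamma\text{ is $p$-Ptolemaic}.
\]
Every element of $\upL_J$ is $\upN_tf_\rho$ for some such $\rho$. By Lemma~\ref{lem:dictionary}, these implications yield the two containments. For the last assertion, take $t=1$ and divide by positive scalars.
\end{proof}

\begin{remark}
For a matroid on $n\ge4$ elements, the matrices $A^\gamma$ have zero diagonal, so Theorem~\ref{thm:lower} applies with $\theta=0$ and $m=n-1$. The lower containment then holds for $q\le\log_2\bigl(1+\frac1{n-2}\bigr)$. This recovers \cite[Theorem 1.2]{BHKL2} with the same constant, endpoint included.
\end{remark}

\begin{remark}
Lorentzian polynomials form a closed set. Taking $q=0$ and letting $t\to0$ in Theorem~\ref{thm:main} thus recovers the containment $\upR^{\rm w}_J(\T_0)\subseteq\upL_J$ of \cite{BH}, with no reference to tree metrics.
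\end{remark}

\section{Sharper lower bounds}\label{sec:sharp}

We keep the notation $0<q\le1$ and $\eps=2^q-1$. The proof of Theorem~\ref{thm:lower} ignored the gain that occurs when two pairs share an endpoint. Recording this gain leads to the following criterion.

\begin{proposition}\label{prop:refined}
Let $B$ be $q$-triangular and let $H=B[\theta]$. Suppose that
\begin{equation}\label{eq:criterion}
(1-2^{-q})\,\|y\|_1^2\le2\sum_i(1-\theta_i)\,y_i^2
\qquad\text{whenever }\sum_iy_i=0.
\end{equation}
Then $x^\top Hx\le0$ whenever $\sum_ix_i=0$.
\end{proposition}

\begin{proof}
Decompose $x$ as in Lemma~\ref{lem:greedy}, and let $E$ be the diagonal matrix with entries $1-\theta_i$. For $r\le s$ we have
\[
H_{a_ra_s}-H_{b_ra_s}\le(\eps-2^qE_{a_ra_s})\,\lambda_r.
\]
Indeed, if $a_r\ne a_s$, this is \eqref{eq:greedy}. If $a_r=a_s=a$, the right side is $(2^q\theta_a-1)\lambda_r$, while $H_{aa}\le2^q\theta_a\lambda_r$ and $H_{b_ra}=\lambda_r$. Adding the same inequality with the roles of $a$ and $b$ exchanged gives
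\[
v_r^\top Hv_s\le(2\eps-2^q\,v_r^\top Ev_s)\,\lambda_{\min\{r,s\}}\qquad\text{for all }r,s.
\]
Put $\lambda_0:=0$ and $y^{(h)}:=\sum_{r\ge h}w_rv_r$. There is no cancellation in this sum, so $\|y^{(h)}\|_1=2\sum_{r\ge h}w_r$. Writing $\lambda_{\min\{r,s\}}$ as the sum of $\lambda_h-\lambda_{h-1}$ over $1\le h\le\min\{r,s\}$, we find
\[
x^\top Hx\le\sum_{h\ge1}(\lambda_h-\lambda_{h-1})
\Bigl(\frac\eps2\,\|y^{(h)}\|_1^2-2^q\,(y^{(h)})^\top Ey^{(h)}\Bigr).
\]
In each term the first factor is nonnegative, and the second is nonpositive by \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
All three stated bounds on $q$ are at most $1$, and we may assume that $q>0$.

(1) Let $y\ne0$ have coordinate sum zero, with $k$ positive and at most $m-k$ negative coordinates. The Cauchy--Schwarz inequality, applied to each sign separately, gives
\[
\sum_iy_i^2\ge\frac{\|y\|_1^2}{4}\Bigl(\frac1k+\frac1{m-k}\Bigr)\ge\frac{m}{4m_-m_+}\,\|y\|_1^2.
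\]
So \eqref{eq:criterion} holds with $\theta=0$, for matrices of size at most $m$, as soon as $1-2^{-q}\le m/(2m_-m_+)$. This is the condition $q\le\mu(m)$. Proposition~\ref{prop:refined} with $B_{ij}=\operatorname{dist}(i,j)^q$ proves sufficiency.

For necessity, take the path metric of the complete bipartite graph $K_{m_-,m_+}$. Let $x$ equal $1/m_-$ on the first part and $-1/m_+$ on the second. Then
\[
x^\top Bx=2^q\Bigl(2-\frac{m}{m_-m_+}\Bigr)-2,
\]
which is positive for $q>\mu(m)$.

For (2) and (3), by Lemmas~\ref{lem:dictionary} and~\ref{lem:normalize} and Proposition~\ref{prop:refined}, it is enough to check \eqref{eq:criterion} on the support $X$ of a nonzero row of $A^\gamma$.

(2) Here $A^\gamma$ has zero diagonal, so $|X|\le n-1$ and we may take $\theta=0$. The computation in (1) applies with $m=n-1$.

(3) Here $1-\theta_i^\gamma=1/(\gamma_i+2)$, and $\sum_{i=1}^n(\gamma_i+2)=2n+d-2$. By the Cauchy--Schwarz inequality,
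\[
\|y\|_1^2\le(2n+d-2)\sum_i(1-\theta_i^\gamma)\,y_i^2.
\]
Thus \eqref{eq:criterion} holds if $1-2^{-q}\le2/(2n+d-2)$, which is the stated bound.
\end{proof}

\end{document}
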